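\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\bdim}{bdim}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\dist}{dist}

\title{Realizing Minor-Free Graphs by Balls of Bounded Ply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the circle packing theorem, with bounded overlap in place of tangency, to graphs with an excluded minor. Every $K_t$-minor-free graph is a subgraph of the intersection graph of a family of balls in $\R^{t+O(1)}$ whose ply is bounded in terms of $t$. The dimension is optimal up to the additive constant, since we show that $t-2$ dimensions are necessary. For $K_{s,t}$-minor-free graphs with $s\le t$ the least possible dimension is $s+O(1)$, and for graphs of treewidth at most $k$, where $k\ge 2$, it is exactly $k$.
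\end{abstract}

\section{Introduction}

A \emph{ball model} of a graph $G$ in $\R^d$ assigns to each vertex $v$ a closed Euclidean ball $B_v$ of positive radius, in such a way that
\[
B_u\cap B_v\neq\emptyset\quad\text{for every edge $uv$ of $G$.}
\]
Nothing is required of non-adjacent vertices, and two vertices may receive the same ball. The \emph{ply} of the model is the largest number of vertices whose balls share a point. For a class $\mathcal G$ of graphs, the \emph{ball dimension} $\bdim(\mathcal G)$ is the least $d$ such that the members of $\mathcal G$ have ball models in $\R^d$ of uniformly bounded ply. Keeping the same centers and radii in a larger space does not change the ply, so such models then exist in all higher dimensions too.

\begin{example}\label{ex:bipartite}
The graph $K_{3,n}$ has a model of ply four on the line: take three copies of an interval, and $n$ disjoint intervals inside it. The freedom to let non-adjacent balls meet matters here. As we explain in Section~\ref{sec:conclusion}, in any fixed dimension only finitely many of the graphs $K_{3,n}$ are intersection graphs of balls.
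\end{example}

Koebe's circle packing theorem \cite{koebe} gives every planar graph a model of ply two in $\R^2$. In the 1990s Miller, Teng, Thurston, and Vavasis \cite{mttv} developed a general theory of balls of bounded ply, which they called \emph{neighborhood systems}. They proved that an $n$-vertex graph with a model of ply $c$ in $\R^d$ has a balanced separator of size $O(c^{1/d}n^{1-1/d})$, and so recovered the planar separator theorem. Ball models also bound Laplacian eigenvalues \cite{spielman_teng} and generalized coloring numbers \cite{dmn,dpuy}.

The other classical extension of the planar separator theorem, due to Alon, Seymour, and Thomas \cite{ast}, concerns graphs with an excluded minor. Are these graphs also covered by the geometric theory, and if so, in which dimension? We know of no published bound on the ball dimension of a general proper minor-closed class. Biswal, Lee, and Rao \cite{blr}, Kelner, Lee, Price, and Teng \cite{klpt}, and Lee \cite{lee} replaced circle packings by vertex weights, which give a metric on the graph but no balls. The closest geometric result is that of Dvo\v r\'ak, Gon\c calves, Lahiri, Tan, and Ueckerdt \cite{boxes}, who represented every proper minor-closed class by touching comparable boxes in bounded dimension. Such boxes may be arbitrarily elongated, and they can represent classes that balls of bounded ply cannot \cite{dmn}.

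We show that every proper minor-closed class has finite ball dimension. When a complete or complete bipartite minor is excluded, we determine this dimension up to an absolute additive constant (Theorem~\ref{thm:main}). For graphs of bounded treewidth we determine it exactly (Theorem~\ref{thm:treewidth}).

\paragraph{Excluding a Minor.}
Let $\Forb(F)$ denote the class of graphs with no $F$ minor.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is an absolute constant $C_0$ such that
\begin{itemize}
\item[(I)] $t-2\le \bdim(\Forb(K_t))\le t+C_0$ for all $t\ge 4$, and
\item[(II)] $s-1\le \bdim(\Forb(K_{s,t}))\le s+C_0$ for all $t\ge s\ge 3$.
\end{itemize}
\end{restatable}

Our value of $C_0$ is very large, and we have not tried to reduce it. Both upper bounds come from a single hypothesis.

\begin{definition}
Let $1\le s\le h$ and $h\ge 2$. A graph is \emph{$(s,h)$-sparse} if it has no $K_h$ minor, and there is no set $S$ of $s$ vertices together with $h$ disjoint connected sets outside $S$ that each contain a neighbor of every vertex of $S$.
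\end{definition}

Graphs in $\Forb(K_{s,t})$ are $(s,s+t)$-sparse. Since $K_{t-1,t}$ has a $K_t$ minor, graphs in $\Forb(K_t)$ are $(t-1,t)$-sparse. In our models the parameter $s$ governs the dimension, while $h$ affects only the ply.

\paragraph{Bounding the Treewidth.}
A \emph{$k$-tree} is obtained from $K_k$ by repeatedly adding a vertex whose neighborhood is a $k$-clique. The graphs of treewidth at most $k$ are the subgraphs of $k$-trees. Curry, Jeffs, Youngs, and Zhao \cite{cjyz} realize inductively pierced codes by placing each new ball at a common boundary point of earlier ones, and their theorem represents every $k$-tree by balls in $\R^{k+1}$. Moving the new ball slightly off this point saves a dimension. We prove that no further saving is possible, however large a constant ply we allow.

\begin{restatable}{theorem}{twthm}\label{thm:treewidth}
Let $k\ge 2$. Every $k$-tree is the intersection graph of a family of balls in $\R^k$, and the class of graphs of treewidth at most $k$ has ball dimension exactly~$k$.
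\end{restatable}

\paragraph{Layouts.}
For the upper bounds in Theorem~\ref{thm:main}, we first give each vertex an approximate size and a position in a space of fixed dimension.

\begin{definition}\label{def:layout}
Let $0<\lambda<1$ and put $r_j=\lambda^j$. An \emph{$(s,\lambda,n)$-layout} of a graph consists of a point $x(v)\in\R^{50}$ and a \emph{level} $\ell(v)\in\{0,1,2,\ldots\}$ for each vertex $v$, such that the following hold for all $j$. Distances between vertices are measured between their points, in the maximum norm.
\begin{itemize}
\item[(L1)] If $uv$ is an edge with $j=\ell(u)\le\ell(v)$, then $u$ and $v$ are at distance at most $r_j$.
\item[(L2)] A set of diameter at most $r_j$ contains at most $n$ vertices of level $j$.
\item[(L3)] A set of vertices of level at least $j$ and of diameter at most $10r_j$ has at most $s-1$ neighbors of level at most $j-2$.
\end{itemize}
\end{definition}

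A vertex of level $j$ should be pictured as having size $r_j$. Condition (L3) then says that the small vertices in any one place must touch fewer than $s$ much larger vertices.

\begin{restatable}{proposition}{layoutprop}\label{prop:layout}
For every $h$, and every $\lambda>0$ that is sufficiently small in terms of $h$, there is an $n$ such that every $(s,h)$-sparse graph has an $(s,\lambda,n)$-layout.
\end{restatable}

\begin{restatable}{proposition}{ballprop}\label{prop:balls}
There are absolute constants $\lambda_0>0$ and $C_0$ with the following property. If $\lambda\le\lambda_0$, then every graph with an $(s,\lambda,n)$-layout has a ball model in $\R^{s+C_0}$ whose ply is bounded in terms of $s$, $\lambda$, and $n$.
\end{restatable}

In Proposition~\ref{prop:balls}, small balls are placed near the common boundary of the large balls that they must touch, as in \cite{cjyz}. Each large ball occupies one coordinate. Wherever that ball is no longer needed, we use its coordinate to move away from it, and the coordinate becomes available again.

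\paragraph{Conventions.}
Graphs are finite and simple. We write $N[X]$ for the closed neighborhood of a vertex set $X$, and $N(X)=N[X]\setminus X$ for its set of neighbors. The maximum norm is $\|\cdot\|$ and the Euclidean norm is $|\cdot|$. For a nonnegative function $w$ on vertices, the \emph{weight} of $X$ is $w(X)=\sum_{v\in X}w(v)$ and its \emph{energy} is $w^2(X)=\sum_{v\in X}w(v)^2$. We use four known theorems.
\begin{itemize}
\item[(F1)] For each graph $F$, the graphs containing no subdivision of $F$ have bounded average degree (Mader \cite{mader}).
\item[(F2)] If a finite family of nonempty sets has at most $\nu$ pairwise disjoint members, then two independent, identically distributed random members intersect with probability at least $1/\nu$ (Motzkin and Straus \cite{motzkin_straus}).
\item[(F3)] For each $h$ there is a $D\ge1$ with the following property. Given a $K_h$-minor-free graph with positive edge lengths and a number $\tau>0$, the vertices can be covered by three families of sets so that, in the shortest-path metric of the graph, every set has diameter at most $D\tau$ and distinct sets of one family are more than $\tau$ apart (Liu \cite[Theorem 1.3]{liu}, and independently Distel \cite{distel}).
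\item[(F4)] There are absolute constants $b$ and $\kappa\ge1$ and a map $\Phi\colon\R^{50}\to\R^b$ with $\|x-x'\|^{1/2}\le|\Phi(x)-\Phi(x')|\le\kappa\|x-x'\|^{1/2}$ for all $x,x'$ (Assouad \cite{assouad}).
\end{itemize}

\section{Constructing Layouts}\label{sec:layouts}

Throughout this section $G=(V,E)$ is $(s,h)$-sparse, and $C$ denotes a positive number that depends only on $h$ and may change from one occurrence to the next. Let $F_h$ be $K_h$ with every edge subdivided twice. By (F1), fix an integer $\Delta\ge1$ bounding the average degree of graphs with no subdivision of $F_h$. In particular, every minor of $G$ is $\Delta$-degenerate.

We begin with a standard count of neighborhoods (compare \cite{gajarsky}), and then construct two kinds of vertex weights.

\begin{lemma}\label{lem:traces}
Let $Z\subseteq V$. As $K$ ranges over a family of disjoint connected subsets of $V\setminus Z$, the set $N(K)\cap Z$ takes at most $C|Z|+1$ values.
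\end{lemma}
\begin{proof}
Start with the edgeless graph on $Z$ and consider each $K$ in turn. If $N(K)\cap Z$ contains a non-adjacent pair, join one such pair by an edge. The final graph is a minor of $G$, so it has at most $\Delta|Z|$ edges and at most $2^\Delta|Z|+1$ cliques. Every $K$ either contributed an edge or has $N(K)\cap Z$ equal to a clique.
\end{proof}

Both kinds of weights come from the following duality. Suppose that we have a nonempty compact convex set of probability distributions on nonempty vertex sets, and that two independent samples $T,T'$ from any one of them intersect with probability at least $1/m$. Among the expected indicator vectors $\mathbb E\,\mathbf 1_T$, let $f$ have the least Euclidean norm. Then $|f|^2=\mathbb E|T\cap T'|\ge1/m$, and minimality gives $\langle f,f'\rangle\ge|f|^2$ for every other such vector $f'$. Thus $f/|f|^2$ is a nonnegative function of energy at most $m$, under which each of the distributions has expected weight at least one.

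\begin{lemma}\label{lem:steiner}
Let $W$ and $Z$ be disjoint subsets of $V$. There is a function $\alpha\colon W\to[0,1]$ with $\alpha^2(W)\le C|Z|$ such that $\alpha(T)\ge1$ for every connected $T\subseteq W$ having at least $s$ neighbors in $Z$.
\end{lemma}
\begin{proof}
We may assume that such a set $T$ exists, so that $Z\neq\emptyset$. In a family of disjoint such sets, each value of $N(T)\cap Z$ occurs fewer than $h$ times, because $G$ is $(s,h)$-sparse. By Lemma~\ref{lem:traces} the family has at most $C|Z|$ members. Using (F2), apply the duality to all distributions on these sets. Finally, reduce any value above one to one.
\end{proof}

The next lemma is a crude form of the spreading weights of \cite{blr,klpt}. We include a proof, which uses double subdivisions in the manner of Korhonen and Lokshtanov \cite{korhonen_lokshtanov}.

\begin{lemma}\label{lem:spread}
Let $W\subseteq V$, let $\mu\colon W\to[0,\infty)$, and let $P\ge1$. There is a function $\beta\colon W\to[0,\infty)$ with $\beta^2(W)\le CP^2$ and the following property. If every two vertices of a set $X\subseteq W$, equal or not, are joined by a path in $G[W]$ of $\beta$-weight less than one, then $\mu(X)\le\mu(W)/P$.
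\end{lemma}
\begin{proof}
We may assume $\mu(W)=1$. Call a distribution $\pi$ on directed paths in $G[W]$, including one-vertex paths, \emph{admissible} if the paths from $u$ to $v$ have total probability at most $P^2\mu(u)\mu(v)$ for all $u,v$. If $X$ violates the conclusion for some $\beta$, choose two vertices independently according to $\mu$ conditioned on $X$, and join them by a path of weight less than one. This distribution is admissible. Hence $\beta=0$ works if there is no admissible distribution. Otherwise, by the duality, it is enough to show that two independent paths from an admissible $\pi$ intersect with probability $p\ge1/(CP^2)$.

Put $n=\lceil2\Delta P^2\rceil$, and sample $u_1,\ldots,u_n,v_1,\ldots,v_n$ independently from $\mu$. Then, independently for each pair $(i,j)$, let $T_{ij}$ equal a given path $T$ from $u_i$ to $v_j$ with probability $\pi(T)/(P^2\mu(u_i)\mu(v_j))$, and leave it undefined with the remaining probability. Unconditionally, $T_{ij}=T$ with probability $\pi(T)/P^2$, and $T_{ij}$ is independent of $T_{i'j'}$ when $i\ne i'$ and $j\ne j'$.

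The pairs for which $T_{ij}$ is defined form a bipartite graph on $2n$ indices, with $m=n^2/P^2\ge2\Delta n$ edges in expectation. The expected number of pairs of disjoint edges whose paths intersect is at most $pm^2/2$. Delete an edge from each such pair, and call the resulting graph $J$.

Suppose that $J$ contains a subdivision of $F_h$. For each of its $h$ branch vertices, take the union of the paths belonging to the incident edges of the subdivision. These $h$ unions are connected and disjoint. For each subdivided edge of $K_h$, take the union of the paths belonging to its edges other than the first and last. These unions are connected and disjoint as well, and each meets exactly the two appropriate branch unions. This gives a $K_h$ minor of $G$, which is impossible.

Therefore $J$ has at most $\Delta n\le m/2$ edges. Taking expectations yields $m-pm^2/2\le m/2$, and so $p\ge1/m\ge1/(9\Delta^2P^2)$.
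\end{proof}

We will build a layout one scale at a time. Put $M=\lambda^{-7}$. A \emph{stage} consists of a function $w\colon V\to(0,1]$ and a map $x\colon U\to\R^{50}$, where $U=\{v\mid w(v)<1\}$, such that
\begin{itemize}
\item[(S1)] $\|x(u)-x(v)\|\le w(u)+w(v)$ for every edge $uv$ of $G[U]$, and
\item[(S2)] $w^2(N[X])\le M$ for every $x$-small set $X\subseteq U$.
\end{itemize}
Here $X$ is \emph{$x$-small} if $x(X)$ has diameter at most $100$. The vertices outside $U$ are those that have already received a level.

The following lemma passes to the next scale. It maps the graph to the nerve of a cover, a familiar device in dimension theory (see for instance \cite{lang_schlichenmaier}). The number of cells in the cover is linear in $M$ near each point, and this is what keeps the dimension independent of $s$ and $h$.

\begin{lemma}\label{lem:stage}
If $\lambda$ is sufficiently small in terms of $h$, then for every stage $(w,x)$ there is a stage $(w',x')$, with $U'=\{v\mid w'(v)<1\}$, such that
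\begin{itemize}
\item[(i)] $w'\ge\min(1,2w)$, and in particular $U'\subseteq U$,
\item[(ii)] $\|\lambda x'(v)-x(v)\|\le2$ for all $v\in U'$,
\item[(iii)] every $x'$-small subset of $U'$ has at most $s-1$ neighbors outside $U$, and
\item[(iv)] every $x$-small subset of $U$ has at most $CM\lambda^{-2}$ vertices outside $U'$.
\end{itemize}
\end{lemma}
\begin{proof}
\underline{Step 1: Increasing the weights.}
For $q\in\Z^{50}$ let
\[
W_q=\{v\in U\mid \|x(v)-q\|\le3\}\qquad\text{and}\qquad Z_q=N(W_q)\setminus U.
\]
By (S2), both $w^2(W_q)$ and $|Z_q|$ are at most $M$. Each $W_q$ meets $W_{q'}$ for at most $13^{50}$ values of $q'$. Functions on $W_q$ will be extended by zero.

Let $\alpha_q$ be given by Lemma~\ref{lem:steiner} for $W_q$ and $Z_q$, and put $\omega_1=w+s\max_q\alpha_q$. Then $\omega_1\le1+s$ and $\omega_1^2(W_q)\le CM$. Let $\beta_q$ be given by Lemma~\ref{lem:spread} for $W_q$, with $\mu=\omega_1^2$ and $P=M^{1/3}$. Put $\beta=\max_q\beta_q$ and $\omega=\omega_1+\beta$. For every $q$ we have
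\begin{equation}\label{eq:energy}
\beta^2(W_q)\le CM^{2/3}\qquad\text{and}\qquad\omega^2(W_q)\le CM.
\end{equation}

\smallskip\noindent\underline{Step 2: Forming clusters.}
With $D$ as in (F3), put $\delta=1/(20D)$ and $\eta=\delta/200$. Let $H$ be the subgraph induced by $\{v\in U\mid\omega(v)<\eta\}$, and give its edge $uv$ the length $\omega(u)+\omega(v)$. Apply (F3) to $H$ with $\tau=3\delta$. For $c=1,2,3$, let $V_c$ be the union of the $c$-th family, and set
\[
\varphi_c(v)=\max\{0,\,1-\dist_H(v,V_c)/\delta\}.
\]
A \emph{cluster of color $c$} is the vertex set of a component of the subgraph of $H$ induced by $\{\varphi_c>0\}$. Since $2\delta+2\eta\le3\delta$, all vertices of a cluster lie within $\delta$ of the same member of the $c$-th family. A cluster therefore has diameter at most $3D\delta+2\delta\le1/4$ in $H$.

For each cluster $K$, choose a root $v_K\in K$ and an \emph{address} $q\in\Z^{50}$ with $\|x(v_K)-q\|\le1/2$. A shortest path in $H$ from $v_K$ to a vertex of $K$ has $\omega$-weight at most $1/4$, and by (S1) its image under $x$ stays within distance one of $q$. Hence these paths, and also the set $K^+=N[K]\cap U$, lie in $W_q$. We claim that
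\begin{equation}\label{eq:cluster}
|N(K)\setminus U|\le s-1\qquad\text{and}\qquad\omega^2(K^+)\le CM^{2/3}.
\end{equation}
If $K$ had $s$ neighbors outside $U$, then at most $s$ of these paths would form a connected subset of $W_q$ with $s$ neighbors in $Z_q$. Since $\alpha_q\le\omega/s$, its $\alpha_q$-weight would be at most $1/4$, contrary to the choice of $\alpha_q$.

For the second inequality, let $X=\{v\in K^+\mid\beta(v)<1/4\}$. By going through $v_K$, we find a path in $G[W_q]$ of $\beta$-weight less than one between any two vertices of $X$. Thus $\omega_1^2(X)\le CM^{2/3}$. On $K^+\setminus X$ we have $\omega_1\le4(1+s)\beta$, so \eqref{eq:energy} completes the proof of \eqref{eq:cluster}.

\smallskip\noindent\underline{Step 3: Merging clusters into cells.}
The \emph{trace} of a cluster $K$ is $N(K)\setminus V(H)$. By \eqref{eq:cluster}, it has at most $s-1+\eta^{-2}\omega^2(K^+)\le CM^{2/3}$ elements. The traces of clusters with address $q$ lie in $Z_q\cup(W_q\setminus V(H))$, which has at most $CM$ elements by \eqref{eq:energy}. By Lemma~\ref{lem:traces}, the clusters of a given color and address have at most $CM$ different traces.

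Merge clusters having the same color, address, and trace into \emph{cells}, adding one cluster at a time and starting a new cell whenever the $\omega$-energy reaches one. Every cell $S$ has $\omega^2(S)\le CM^{2/3}$. For each color, address, and trace, at most one cell has energy less than one. By \eqref{eq:energy}, each address is thus shared by at most $m$ cells, for an integer $m\le CM$.

For a cell $S$ of color $c$, define $\psi_S=\mathbf 1_S\,\varphi_c/(\varphi_1+\varphi_2+\varphi_3)$ on $V(H)$. The denominator is at least one, these functions sum to one, and at most three of them are nonzero at any vertex. If an edge of $H$ leaves $S$, then $\varphi_c$ vanishes at its outer end. Hence for every edge $uv$ of $H$,
\begin{equation}\label{eq:psi}
|\psi_S(u)-\psi_S(v)|\le\frac4\delta\big(\omega(u)+\omega(v)\big)\le\frac1{25}.
\end{equation}

\smallskip\noindent\underline{Step 4: Placing the cells.}
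For $q\in\Z^{50}$ and $1\le i\le m$, let $p_{q,i}=q+\xi_{q\bmod9,\,i}$, where the $9^{50}m$ vectors $\xi$ are independent and uniform in $[-1,1]^{50}$. Put $\varepsilon=100\lambda$. We claim that some outcome satisfies
\begin{equation}\label{eq:generic}
\Big\|\sum_j\gamma_j\,p_{q_j,i_j}\Big\|>\varepsilon
\end{equation}
for all choices of at most six distinct pairs $(q_j,i_j)$ with the $q_j$ pairwise within distance $7$, and all $\gamma_j\in[-1,1]$ with $\sum_j\gamma_j=0$ and $\max_j|\gamma_j|\ge1/6$.

Translating all $q_j$ by a vector of $9\Z^{50}$ does not change the sum. We may therefore assume $\|q_j\|\le16$, which leaves $O(m^6)$ choices of pairs. Rounding the $\gamma_j$ to multiples of $\varepsilon$ changes the sum by $O(\varepsilon)$ and leaves $O(\varepsilon^{-6})$ choices of coefficients. For each choice the vectors $\xi$ involved are independent, and one has a coefficient of absolute value at least $1/7$. The rounded sum thus has norm $O(\varepsilon)$ with probability $O(\varepsilon^{50})$. Altogether, \eqref{eq:generic} fails with probability $O(m^6\varepsilon^{44})\le C\lambda^2<1$.

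Fix a good outcome. Assign $p_S=p_{q,i}$ to the $i$-th cell $S$ with address $q$, and let
\[
\tilde x(v)=\sum_S\psi_S(v)\,p_S\qquad(v\in V(H)).
\]
If $\psi_S(v)>0$, then $x(v)$ is within distance one of the address of $S$, and within distance two of $p_S$. Hence $\|\tilde x(v)-x(v)\|\le2$. For an edge $uv$ of $H$, \eqref{eq:psi} gives
\begin{equation}\label{eq:lip}
\|\tilde x(u)-\tilde x(v)\|=\Big\|\sum_S\big(\psi_S(u)-\psi_S(v)\big)\big(p_S-x(u)\big)\Big\|\le\frac{72}\delta\big(\omega(u)+\omega(v)\big),
\end{equation}
since the sum has at most six nonzero terms, each with $\|p_S-x(u)\|\le3$.

Now let $X\subseteq V(H)$ be nonempty, and suppose that $\tilde x(X)$ has diameter at most $\varepsilon$. For $u,v\in X$ we have $\|x(u)-x(v)\|\le5$, so the cells containing $u$ or $v$ have addresses within distance $7$ of each other. By \eqref{eq:generic}, $|\psi_S(u)-\psi_S(v)|<1/6$ for all $S$. Choose $S$ with $\psi_S\ge1/3$ at some vertex of $X$. Then $\psi_S>1/6$ throughout $X$, and by \eqref{eq:psi} it is positive at all neighbors of $X$ in $H$. Consequently,
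\begin{equation}\label{eq:onecell}
\text{$N[X]$ lies in the union of a single cell and its trace.}
\end{equation}

\smallskip\noindent\underline{Step 5: Rescaling.}
Let $w'=\min\{1,72\omega/(\delta\lambda)\}$ on $U$, and $w'=1$ elsewhere. For $\lambda\le1/3$ we have $U'\subseteq V(H)$, so we may put $x'=\tilde x/\lambda$ on $U'$. Items (i) and (ii) hold, and (S1) follows from \eqref{eq:lip}. If $X$ is $x'$-small, then \eqref{eq:onecell} and \eqref{eq:cluster} give (iii). They also give (S2), because
\[
(w')^2(N[X])\le C\lambda^{-2}M^{2/3}=C\lambda^{1/3}M\le M.
\]
Finally, $\omega\ge\delta\lambda/72$ on $U\setminus U'$, and an $x$-small set is covered by a bounded number of the sets $W_q$. So (iv) follows from \eqref{eq:energy}.
\end{proof}

\layoutprop*
\begin{proof}
Start with the stage $w_0=1/(|V|+1)$, $x_0=0$, and apply Lemma~\ref{lem:stage} repeatedly to obtain stages $(w_j,x_j)$ with domains $U_j$. By (i), these sets decrease from $V$ to the empty set. Let $\ell(v)$ be the last $j$ with $v\in U_j$, and put $x(v)=r_{\ell(v)}x_{\ell(v)}(v)/5$. By (ii),
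\[
\|5x(v)-r_jx_j(v)\|\le2r_j/(1-\lambda)\le3r_j\qquad(v\in U_j),
\]
and the left side is zero when $\ell(v)=j$. Together with (S1), this gives (L1). It also shows that a subset of $U_j$ whose image under $x$ has diameter at most $10r_j$ is $x_j$-small. Hence (iv) gives (L2). The vertices of level at most $j-2$ are those outside $U_{j-1}$, so (iii) gives (L3).
\end{proof}

\section{Realizing Layouts by Balls}\label{sec:balls}

Fix a graph $G=(V,E)$ with an $(s,\lambda,n)$-layout. Write $d(u,v)=\|x(u)-x(v)\|$ and $\rho_j=\sqrt{r_j}$, and let $z(v)=\Phi(x(v))\in\R^b$ with $\Phi$ as in (F4). We will append $s+O(1)$ coordinates to $z$ and adjust them level by level, as is common in constructions of snowflake embeddings \cite{assouad,naor_neiman}. The square root in (F4) makes the adjustments from earlier levels nearly constant on the current scale. We use the absolute constants
\[
A_0=10\kappa^2,\quad A_1=A_0^2+2,\quad A_2=A_1+7A_0+3,\quad A=4A_2+4,\quad L=25A^2,
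\]
and assume that $\lambda\le\lambda_0=(AL)^{-2}$.

For each $i$, divide the vertices of level $i$ into nonempty \emph{parts} according to a grid of half-open cubes of side $r_i$ in $\R^{50}$. By (L2), a part has at most $n$ vertices. They will all receive the same ball. For a part $Q$ of level $i$, choose a root $v_Q\in Q$, and for $j\ge i$ define
\[
F_Q^j=\{v\in N[Q]\mid\ell(v)\ge j\}\qquad\text{and}\qquad\delta_Q^j(v)=d(v,F_Q^j)/r_j,
\]
where the distance to the empty set is infinite. By (L1), $F_Q^j$ lies within distance $2r_i$ of $v_Q$. Since these sets decrease with $j$, we have $\delta_Q^j\le\lambda\delta_Q^{j+1}$.

\begin{lemma}\label{lem:count}
For each vertex $v$ and each $j$, at most $s+2\cdot12^{50}$ parts $Q$ of level at most $j$ satisfy $\delta_Q^j(v)\le3$.
\end{lemma}
\begin{proof}
If such a part has level $i\in\{j-1,j\}$, then $d(v,v_Q)\le5r_i$, which leaves at most $12^{50}$ parts for each $i$. Every other such part contains a neighbor of the set of vertices of level at least $j$ within distance $3r_j$ of $v$. Now apply (L3).
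\end{proof}

Let $\chi(t)=\max\{0,\min\{1,2-t\}\}$. For a part $Q$ of level $i$, define cutoff functions on $V$ by
\[
\theta_Q^i=\chi(\delta_Q^i-1)\qquad\text{and}\qquad\theta_Q^j=\chi(\delta_Q^{j-1})\quad\text{for }j>i.
\]
Each $\theta_Q^j$ is $(1/r_j)$-Lipschitz with respect to $d$. We call $Q$ \emph{active at $v$ in step $j$} if $j\ge i$ and $\theta_Q^j(v)>0$. Observe that for $j\ge i$,
\begin{equation}\label{eq:nested}
\theta_Q^{j+1}(v)>0\ \Longrightarrow\ \delta_Q^j(v)<2\ \Longrightarrow\ \theta_Q^j(v)=1.
\end{equation}
In particular, $Q$ is only ever active within distance $5r_i$ of $v_Q$.

\begin{lemma}\label{lem:slots}
For some $m=s+O(1)$, the parts can be given coordinates $\sigma(Q)\in\{1,\ldots,m\}$ so that
\begin{itemize}
\item[(i)] if $Q$ has level $i$, then no other part with coordinate $\sigma(Q)$ is active in step $i$ within distance $Lr_i$ of $v_Q$, and
\item[(ii)] distinct parts that are active at the same vertex in the same step have distinct coordinates.
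\end{itemize}
\end{lemma}
\begin{proof}
Treat the parts in order of increasing level. When $Q$ has level $i$, avoid the coordinates of the parts of level $i$ whose roots are within $(L+5)r_i$ of $v_Q$, and of the parts $Q'$ of lower level with $\delta_{Q'}^{i-1}(v_Q)\le3$. By Lemma~\ref{lem:count}, this excludes at most $s+O(1)$ coordinates. Item (i) follows since $Lr_i\le r_{i-1}$. For (ii), let $Q$ have the larger level $i$ of the two parts. By \eqref{eq:nested}, both are active at the given vertex in step $i$, so (i) applies.
\end{proof}

Choose $R$ so large that $R^2>4A_1$ and $\tau=32mA^2/R^2$ is at most $\sqrt\lambda/A$. We define maps $y_j\colon V\to\R^m$ recursively, starting with $y_{-1}=0$. Once $y_{i-1}$ is known, for each part $Q$ of level $i$ we put $y^Q=y_{i-1}(v_Q)$ and
\[
g_Q(z,y)=(y-y^Q)_{\sigma(Q)}+A_1\rho_i+\frac{|z-z(v_Q)|^2}{\rho_i}+E_Q(y),\qquad E_Q(y)=\frac{|y-y^Q|^2}{R^2\rho_i}.
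\]
The \emph{power} of a point with respect to a ball is its squared distance to the center minus the squared radius. Completing the square shows that $\rho_ig_Q(z,y)$ is the power of $(z,y/R)$ with respect to the ball $B_Q\subseteq\R^{b+m}$ with
\[
\text{center }\Big(z(v_Q),\ \frac{y^Q}R-\frac{R\rho_i}2\,e_{\sigma(Q)}\Big)\qquad\text{and radius }\rho_i\sqrt{R^2/4-A_1}.
\]
Write $g_Q^j(v)=g_Q(z(v),y_j(v))$ for $j\ge i-1$. In step $j\ge i$ we steer this quantity toward the target
\[
T_Q^j(v)=\sum_{k=i}^j\rho_k\min\{1,\delta_Q^k(v)\}-\rho_{j+1},
\]
which is $(2/\rho_j)$-Lipschitz and is slightly negative on $F_Q^j$. To do so, we set
\begin{equation}\label{eq:update}
y_j(v)=y_{j-1}(v)+\sum_Q\theta_Q^j(v)\big(T_Q^j(v)-g_Q^{j-1}(v)\big)e_{\sigma(Q)},
\end{equation}
summing over the parts of level at most $j$. By Lemma~\ref{lem:slots}(ii), each coordinate receives at most one nonzero term.

\begin{lemma}\label{lem:estimates}
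For every $j\ge0$ and all vertices $u$ and $v$,
\begin{itemize}
\item[(i)] $\|y_j(v)-y_{j-1}(v)\|\le A_2\rho_j$,
\item[(ii)] $\|y_j(u)-y_j(v)\|\le A_0\sqrt{d(u,v)}+A\,d(u,v)/\rho_j$, and
\item[(iii)] $|g_Q^j(v)-T_Q^j(v)|\le\rho_{j+1}$ whenever $\theta_Q^j(v)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
We first record some consequences of knowing (i) and (ii) up to an index $j$. Note that (ii) is trivial for $j=-1$. Given $u$ and $v$, let $k\le j$ be the largest nonnegative index with $r_k\ge d(u,v)$, or $-1$ if there is none. Applying (ii) to $y_k$ and (i) to the later steps gives
\[
\|y_j(u)-y_j(v)\|\le(A_0+A+4A_2)\sqrt{d(u,v)}\le3A\sqrt{d(u,v)}.
\]
Hence, for a part $Q$ of level $i\le j+1$,
\begin{equation}\label{eq:global}
\|y_j(v)-y^Q\|\le3A\sqrt{d(v,v_Q)}+A\rho_i.
\end{equation}
Suppose that $d(v,v_Q)\le Lr_i$. Then $y_j(v)$ lies in the cube $\|y-y^Q\|\le16A^2\rho_i$, on which $E_Q$ is $\tau$-Lipschitz in the maximum norm. Moreover, (ii) and $AL\sqrt\lambda\le1$ give
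\begin{equation}\label{eq:birth}
\|y_{i-1}(v)-y^Q\|\le A_0\sqrt{d(v,v_Q)}+\rho_i.
\end{equation}

We now prove the three items for $j$, assuming them for smaller indices. For (i), it suffices to show that
\begin{equation}\label{eq:residual}
|T_Q^j(v)-g_Q^{j-1}(v)|\le A_2\rho_j\quad\text{whenever $Q$ is active at $v$ in step $j$.}
\end{equation}
Let $Q$ have level $i$. If $i<j$, then $\theta_Q^{j-1}(v)=1$ by \eqref{eq:nested}. Since $|T_Q^j-T_Q^{j-1}|\le2\rho_j$, item (iii) bounds the left side by $3\rho_j$. If $i=j$, then $d(v,v_Q)\le5r_i$. By \eqref{eq:birth}, the first and last terms of $g_Q^{i-1}(v)$ each have absolute value at most $(3A_0+1)\rho_i$. The middle terms sum to at most $(A_1+5\kappa^2)\rho_i$, and $|T_Q^i|\le\rho_i$. This proves \eqref{eq:residual}.

For (ii), fix a coordinate $\sigma$ and write $d=d(u,v)$. By induction, the values of $(y_{j-1})_\sigma$ at $u$ and $v$ differ by at most
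\[
\Gamma=A_0\sqrt d+(2+A/2)\,d/\rho_j.
\]
Suppose first that some part $Q$ with coordinate $\sigma$, say of level $i$, is active at both vertices. At these vertices $(y_j)_\sigma=(1-\theta_Q^j)(y_{j-1})_\sigma+\theta_Q^jS$, where
\[
S(v)=T_Q^j(v)+y^Q_\sigma-A_1\rho_i-|z(v)-z(v_Q)|^2/\rho_i-E_Q(y_{j-1}(v)).
\]
Both vertices are within $5r_i$ of $v_Q$, so (F4) and $\tau\le1/2$ give
\[
|S(u)-S(v)|\le2d/\rho_j+5\kappa^2\sqrt d+\tau\big(A_0\sqrt d+Ad/\rho_{j-1}\big)\le\Gamma.
\]
A convex combination with fixed coefficients obeys the same bound. By \eqref{eq:residual}, the variation of $\theta_Q^j$ adds at most $(d/r_j)A_2\rho_j=A_2d/\rho_j$.

If there is no such part, then a part with coordinate $\sigma$ that is active at one of the two vertices has cutoff zero at the other, and hence at most $d/r_j$ at the first. So step $j$ changes coordinate $\sigma$ by at most $A_2d/\rho_j$ at each vertex. In both cases the new difference is at most $\Gamma+2A_2d/\rho_j$, which is the bound in (ii).

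For (iii), the change in the linear term of $g_Q$ is exactly $T_Q^j(v)-g_Q^{j-1}(v)$. The change in $E_Q$ is at most $\tau A_2\rho_j\le\rho_{j+1}$.
\end{proof}

The next lemma says that the remaining neighbors of $Q$ are kept inside $B_Q$, while a vertex that has been pushed away from $B_Q$ never returns.

\begin{lemma}\label{lem:clearance}
Let $Q$ be a part of level $i$, and let $i\le k\le j$.
\begin{itemize}
\item[(i)] If $v\in F_Q^j$, then $g_Q^j(v)\le0$.
\item[(ii)] If $\delta_Q^k(v)>1$, then $g_Q^j(v)\ge\rho_k/2$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i) we have $\delta_Q^i(v)=\cdots=\delta_Q^j(v)=0$. Thus $\theta_Q^j(v)=1$ and $T_Q^j(v)=-\rho_{j+1}$, and Lemma~\ref{lem:estimates}(iii) applies.

For (ii), write $d=d(v,v_Q)$. If $d>Lr_i$, then $\sqrt d>5A\rho_i$, and \eqref{eq:global} gives
\[
g_Q^j(v)\ge d/\rho_i-3A\sqrt d-A\rho_i\ge\rho_i.
\]
So assume $d\le Lr_i$. We may take $k$ to be the least index with $\delta_Q^k(v)>1$. Note that $T_Q^k(v)\ge\rho_k-\rho_{k+1}$. We claim that $g_Q^k(v)\ge\rho_k-2\rho_{k+1}$.

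If $k>i$, then $\theta_Q^k(v)=1$ by minimality, and the claim follows from Lemma~\ref{lem:estimates}(iii). If $k=i$, then \eqref{eq:birth} gives
\[
g_Q^{i-1}(v)\ge d/\rho_i-A_0\sqrt d+(A_1-1)\rho_i\ge\rho_i.
\]
By Lemma~\ref{lem:slots}(i), only $Q$ can change coordinate $\sigma(Q)$ at $v$ in step $i$. Hence $g_Q^i(v)$ is a convex combination of $g_Q^{i-1}(v)$ and $T_Q^i(v)$, up to a change of at most $\rho_{i+1}$ in $E_Q$. The claim follows again.

Each later step $l$ changes $g_Q$ at $v$ by at most $2A_2\rho_l$. Therefore $g_Q^j(v)\ge\rho_k-(2+4A_2)\rho_{k+1}\ge\rho_k/2$.
\end{proof}

\ballprop*
\begin{proof}
Give each vertex the ball $B_Q$ of its part. These balls lie in dimension $b+m=s+O(1)$. For a vertex $v$ of level $j$, let $p(v)=(z(v),y_j(v)/R)$. By Lemma~\ref{lem:clearance}(i), this point lies in the ball of $v$ and in the ball of every neighbor of $v$ of level at most $j$. We therefore have a ball model.

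Consider a collection of parts whose balls share a point. Let $j$ be the largest of their levels, and let $v$ be the root of a member of level $j$. The ball of that member contains $p(v)$ and has diameter at most $R\rho_j$. So if $Q$ is any member, of level $i$, then $p(v)$ is within $R\rho_j$ of $B_Q$. This implies
\[
g_Q^j(v)\le\frac{R\rho_j(R\rho_j+R\rho_i)}{\rho_i}\le2R^2\rho_j\qquad\text{and}\qquad|z(v)-z(v_Q)|\le2R\rho_i.
\]
Fix an integer $J$ with $\lambda^{-J/2}>4R^2$. If $i\le j-J$, the first inequality and Lemma~\ref{lem:clearance}(ii) force $\delta_Q^{j-J}(v)\le1$, and Lemma~\ref{lem:count} bounds the number of such parts. For each of the remaining $J$ levels, the second inequality and (F4) give $d(v,v_Q)\le4R^2r_i$, which leaves at most $(8R^2+2)^{50}$ parts. The ply is thus at most
\[
n\big(s+2\cdot12^{50}+J(8R^2+2)^{50}\big).\qedhere
\]
\end{proof}

\section{Determining the Dimension for Bounded Treewidth}\label{sec:treewidth}

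We start with the construction for Theorem~\ref{thm:treewidth}. It is a variant of the piercing step of \cite{cjyz} in which the new ball avoids the piercing point, so that this point can be used again.

\begin{lemma}\label{lem:ktree}
For $k\ge2$, every $k$-tree is the intersection graph of a family of balls in $\R^k$.
\end{lemma}
\begin{proof}
We add the vertices one at a time. For each $k$-clique $K$ we maintain a point $o_K$ that lies outside the balls of all other vertices, and at which the boundary spheres of $K$ meet with linearly independent normals. For the initial clique, use the origin and the unit balls centered at $-e_1,\ldots,-e_k$.

Suppose that $v$ is attached to $K=\{u_1,\ldots,u_k\}$. Translate so that $o_K=0$, and let $n_1,\ldots,n_k$ be the outward normals there. Let $f_i$ be the unit vector orthogonal to all $n_j$ with $j\ne i$ and satisfying $\langle f_i,n_i\rangle>0$. The $f_i$ form a basis, so there is a vector $a$ with $\langle a,f_i\rangle=2$ for every $i$. Put
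\[
X=\{p\in\R^k\mid|p|^2-2\langle a,p\rangle+3\le0\}.
\]
At $p=tf_i$ the defining expression equals $(t-1)(t-3)$. Thus $X$ is a ball that misses the origin, and its boundary crosses the line $\R f_i$ transversally at $f_i$.

Let $B_v=\varepsilon X$ for a small $\varepsilon>0$. This ball avoids all the old marked points and all balls not belonging to $K$. After magnification by $1/\varepsilon$, the spheres of $K$ converge smoothly on bounded sets to the hyperplanes $n_i^\perp$. By the implicit function theorem, the magnified spheres of $K-u_i+v$ meet with independent normals at a point close to $f_i$. The corresponding point lies outside $B_{u_i}$ because $\langle f_i,n_i\rangle>0$, so it can serve as $o_{K-u_i+v}$. Since $k\ge2$, each vertex of $K$ belongs to one of these new cliques, and hence its ball meets $B_v$.
\end{proof}

For the lower bound we need a volume estimate and a fact about $d+1$ spheres in $\R^d$.

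\begin{lemma}\label{lem:volume}
Consider a ball model of ply at most $c$ in $\R^d$, and any ball $B$ of radius $r$.
\begin{itemize}
\item[(i)] At most $3^dc$ vertices have balls of radius at least $r$ that meet $B$.
\item[(ii)] Let $0<\eta\le1$, and let $m$ be sufficiently large in terms of $c$, $d$, $q$, and $\eta$. Among any $m$ disjoint connected subgraphs, each having at most $q$ vertices and a ball that meets $B$, there is one whose balls have a union of diameter at most $\eta r$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $3B$ be the concentric ball of radius $3r$. Each ball in (i) contains a ball of radius $r$ inside $3B$, and we compare volumes. For (ii), a subgraph that fails the conclusion has a ball of radius at least $r'=\eta r/(2q)$. Follow a path toward it from a ball that meets $B$. The first ball of radius at least $r'$ on this path comes within $\eta r-2r'$ of $B$, so it contains a ball of radius $r'$ inside $3B$. Hence at most $c(6q/\eta)^d$ subgraphs fail.
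\end{proof}

\begin{lemma}\label{lem:dependent}
Let $k=d+1$, and fix $k$ balls in $\R^d$. Let $g_j(p)$ be the power of $p$ with respect to the $j$-th ball, divided by the radius of that ball. There is a set of at most $2^{k+1}$ points such that, for every ball $X$ avoiding these points, some index $i$ satisfies
\[
|g_i(p)|\le3k\max_{j\ne i}|g_j(p)|\qquad\text{for all }p\in X.
\]
\end{lemma}
\begin{proof}
Lift $p\in\R^d$ to $\hat p=(p,|p|^2)\in\R^{d+1}$. Each $g_j$ is then the restriction of an affine function $\hat g_j$ to the paraboloid.

Suppose that no index works for $X$. For each $i$ choose $p_i\in X$ violating the inequality, and let $\sigma_i$ be the sign of $g_i(p_i)$. The matrix with $(j,i)$ entry $\sigma_jg_j(p_i)/|g_i(p_i)|$ has the form $I+E$, where the absolute values in each row of $E$ sum to at most $1/3$. It is therefore invertible, and every entry of $(I+E)^{-1}\mathbf 1$ is at least $1/2$. It follows that the $\hat g_j$ are linearly independent, and that some convex combination $\zeta$ of the points $\hat p_i$ lies in
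\[
\Lambda_\sigma=\{\sigma_1\hat g_1=\cdots=\sigma_k\hat g_k\}.
\]
This nonempty set is cut out by $d$ linearly independent affine functions, so it is a line.

The line meets the closed convex region above the paraboloid in a point, a segment, or an upward vertical ray, and this intersection contains $\zeta$. Its endpoints are the lifts of at most two points of $\R^d$, which depend only on the sign vector $\sigma$. The power with respect to $X$ lifts to an affine function that increases upward and is nonpositive at $\zeta$. It is thus nonpositive at one of the endpoints, and $X$ contains the corresponding point. Collecting these points over all sign vectors that arise proves the lemma.
\end{proof}

\twthm*
\begin{proof}
Lemma~\ref{lem:ktree} proves the first assertion, and its models have ply at most $k+1$. Now put $d=k-1$. By induction on $c$, we construct a connected graph $G_c$ of treewidth at most $k$ with no model of ply at most $c$ in $\R^d$. Let $G_0$ be a single vertex.

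Given $G_{c-1}$, let $n=3^dc+1$ and let $m$ be sufficiently large. Start with a $k$-clique, said to have depth zero. To each clique $K$ of depth $j<n$, attach $m$ new vertices adjacent to all of $K$, called its \emph{children}. For every child $v$ and every $u\in K$, give the clique $K-u+v$ depth $j+1$. To each clique $K$ of depth $n$, attach $m$ copies of $G_{c-1}$ by joining one vertex of each copy to all of $K$. The resulting graph $G_c$ is connected and has treewidth at most $k$.

Suppose that $G_c$ has a model of ply at most $c$ in $\R^d$. Let $f_u(p)$ be the distance from $p$ to the boundary of $B_u$, and put $f_K=\max_{u\in K}f_u$. We choose cliques $K^0,\ldots,K^n$ of depths $0,\ldots,n$ as follows.

Given $K^{j-1}$, apply Lemma~\ref{lem:dependent} to its balls. At most $2^{k+1}c$ of its children have balls containing one of the resulting points. By Lemma~\ref{lem:volume}(i), at most $3^dc$ have balls as large as the smallest ball of $K^{j-1}$. Let $v_j$ be a child of neither kind, let $u_j\in K^{j-1}$ be the index that Lemma~\ref{lem:dependent} supplies for $X=B_{v_j}$, and set $K^j=K^{j-1}-u_j+v_j$.

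For $u\in K^{j-1}$, the ball $B_{v_j}$ lies in $3B_u$, so $f_u\le|g_u|\le4f_u$ on $B_{v_j}$. Hence $f_{u_j}\le12k\,f_{K^j}$ on $B_{v_j}$. For an arbitrary point $p$, choose $p'\in B_{v_j}$ with $|p-p'|\le f_{K^j}(p)$. The functions $f_u$ are $1$-Lipschitz, so $f_{u_j}(p)\le(1+24k)f_{K^j}(p)$. We conclude that
\begin{equation}\label{eq:chain}
f_{K^{j-1}}\le25k\,f_{K^j}\quad\text{on all of }\R^d.
\end{equation}

Let $r$ be the radius of $B_{v_n}$, which is the smallest of $B_{v_1},\ldots,B_{v_n}$. By Lemma~\ref{lem:volume}(ii), the balls of some copy of $G_{c-1}$ attached to $K^n$ have a union $Y$ of diameter at most $(25k)^{-n}r$. The set $Y$ is connected and meets each ball of $K^n$. It is contained in none of them, since otherwise the copy of $G_{c-1}$ would have ply at most $c-1$. Therefore $Y$ meets each of their boundaries, and any $p\in Y$ has $f_{K^n}(p)\le(25k)^{-n}r$. By \eqref{eq:chain}, all $n$ balls $B_{v_j}$ come within distance $r$ of $p$. This contradicts Lemma~\ref{lem:volume}(i).
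\end{proof}

\mainthm*
\begin{proof}
Propositions~\ref{prop:layout} and~\ref{prop:balls} show that the $(s,h)$-sparse graphs have ball dimension at most $s+C_0$, which gives both upper bounds. Graphs of treewidth at most $t-2$ have no $K_t$ minor, and graphs of treewidth at most $s-1$ have no $K_{s,t}$ minor when $t\ge s$. The lower bounds thus follow from Theorem~\ref{thm:treewidth}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Several natural classes have ball dimension bounded by an absolute constant. Graphs of Euler genus $g$ exclude $K_{3,2g+3}$ as a minor, so their ball dimension is at most $C_0+3$ for every $g$. A $K_h$-minor-free graph of maximum degree less than $h$ is $(1,h)$-sparse, so for each $h$ these graphs have ball dimension at most $C_0+1$. The growth of the dimension in Theorem~\ref{thm:main} is therefore due to vertices of large degree.

One cannot ask in Theorem~\ref{thm:main} that non-adjacent vertices receive disjoint balls. Suppose that $K_{3,n}$ is the intersection graph of a family of balls in $\R^d$, and let $r$ be the least radius on the side with three vertices. If $n$ is large in terms of $d$, then Lemma~\ref{lem:volume}(ii) gives a point within $r/10$ of all three of these balls. They then contain three disjoint balls of radius $r$ with centers within $1.1r$ of that point. Two of the centers are at distance at most $1.1\sqrt3\,r<2r$, which is a contradiction.

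Our results leave the additive constant undetermined. We expect the lower bound for complete minors to be the truth.

\begin{conjecture}
For every $t\ge4$, we have $\bdim(\Forb(K_t))=t-2$.
\end{conjecture}

Theorem~\ref{thm:treewidth} settles the case $t=4$, and it gives the conjectured value for all $t$ once the treewidth is bounded. Indeed, Illingworth, Scott, and Wood \cite{isw} proved that every $K_t$-minor-free graph of treewidth at most $w$ has a partition into sets of size at most $w+1$ whose quotient graph has treewidth at most $t-2$. Give the vertices of each set a common ball, taken from a model of the quotient. It follows that for all $w\ge t-2\ge2$, the $K_t$-minor-free graphs of treewidth at most $w$ have ball dimension exactly $t-2$.

\end{document}
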